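\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\Spec}{Spec}
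\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}

\title{An atlas for the stack of warped maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Satriano and Usatine proved that the warped maps to an Artin stack $\mathcal{X}$ form an Artin stack $\mathscr{W}(\mathcal{X})$, which contains $\mathcal{X}$ as an open substack. Their proof verifies Artin's criteria. We give a short proof that constructs a smooth atlas instead, using classical invariant theory and the slice theorem of Alper, Hall, and Rydh. The argument also shows that $\mathscr{W}(\mathcal{X})$ has affine diagonal, whether or not $\mathcal{X}$ has a good moduli space.
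\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One can generalize a map from a scheme $T$ to an Artin stack $\cX$ by replacing $T$ with a flat family of stacks whose good moduli space is $T$. Satriano and Usatine call the result a warped map, and the main theorem of \cite{SU23} says that warped maps form an Artin stack $\cW(\cX)$. Two things make it hard to write down an atlas:~the source varies and is rarely proper, and the target need not be a quotient stack. In this paper we construct an atlas by treating these difficulties separately. The construction $\cW(-)$ preserves affine morphisms and smooth affine morphisms, and this reduces the theorem to the target $B\GL_n$, where a warped map is just an algebra with a group action.

\subsection{Overview}

Warped maps extend the twisted stable maps of Abramovich--Vistoli \cite{AV} and the twisted arcs of Yasuda \cite{Yasuda} to targets with positive-dimensional stabilizers. The algebraicity of $\cW(\cX)$ is what allows Satriano and Usatine to integrate over warped arcs, and so it underlies their change of variables formula and their McKay correspondence for reductive groups \cite{SU23}. It is used again in their later work \cite{SU24,SU26}.

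The only proof that we know of is the original one \cite[\S\S3--6]{SU23}, which checks Artin's criteria in the form given by Hall and Rydh \cite{HR}. Each criterion calls for different machinery. Limit preservation uses approximation of good moduli spaces \cite{AHR19}. Effectivity uses completions of adic sequences of stacks \cite{AHR19}, Tannaka duality, and an openness theorem for representability. Homogeneity uses pushouts of stacks \cite{AHHLR}, and the conditions on deformations and obstructions use the cotangent complex. The diagonal is then studied by a separate argument with Hom stacks.

\vspace{0.8em}

We bypass all of these steps. Our main tool is the space of sections of an affine morphism over a warp. It is an affine scheme, because locally it is the zero locus of a polynomial map between two vector bundles (Proposition \ref{prop:sections}). This gives the diagonal of $\cW(\cX)$ at once. It also shows that a diagram
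\[
B\GL_n\xleftarrow{\ \text{affine}\ }\cY\xrightarrow{\ \text{smooth, affine}\ }\cX
\]
induces a diagram
\[
\cW(B\GL_n)\xleftarrow{\ \text{affine}\ }\cW(\cY)\xrightarrow{\ \text{smooth, affine}\ }\cW(\cX).
\]
We obtain an atlas of $\cW(B\GL_n)$ by varying the coefficients in a presentation of an algebra (Proposition \ref{prop:BG}), and we show that the stacks $\cW(\cY)$ cover $\cW(\cX)$ (Proposition \ref{prop:charts}). Taking $\cY$ to be an affine scheme then shows that $\cX$ is open in $\cW(\cX)$.

Beyond standard foundations, we quote one result:~the slice theorem of Alper, Hall, and Rydh (Theorem \ref{thm:slice}). It describes one fixed stack near one point, and we use it only to find local quotient presentations. The proof in \cite{SU23} depends on it as well, through \cite[Corollary 4.14]{AHR20}.

Several of the ideas come from earlier work. The plan of transporting an atlas by Weil restriction, and then treating a basic case by hand, is that of Rydh's construction of the Hilbert stack of points \cite[\S4]{Rydh11}. We regard maps to $\cX$ as sheaves of algebras on $\cX$, as Lieblich does for finite maps \cite{Lieblich}. Spaces of sections already appear in the proof of \cite[Proposition 6.5]{SU23}, which treats the diagonal when $\cX$ is cohomologically affine; there their representability is deduced from \cite[Corollary 5.15]{AHR20}. Our atlas of $\cW(B\GL_n)$ is a local substitute for the multigraded and invariant Hilbert schemes of Haiman--Sturmfels \cite{HS} and Alexeev--Brion \cite{AB}; see also \cite{Stahl}. We build it directly, by Mumford's flattening argument \cite[Lecture 8]{Mumford} and with determinantal equations like those of Peeva--Stillman \cite{PS}.

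\subsection{Definitions:~warps and warped maps}

Our hypotheses are those of \cite{SU23}, and they are in force in every section.

\begin{notation}\label{not:main}
The ground field $k$ is algebraically closed of characteristic $0$, and $\cX$ is an Artin stack, locally of finite type over $k$, whose diagonal is affine. All rings, schemes, and stacks are over $k$, as are unlabeled products and tensor products. Representable means representable by algebraic spaces.
\end{notation}

Following Alper \cite{Alper}, a quasi-compact quasi-separated Artin stack is \emph{cohomologically affine} if taking global sections is exact on quasi-coherent sheaves. A quasi-compact quasi-separated morphism $\pi\colon\cT\to T$ from an Artin stack to a scheme is a \emph{good moduli space} if $\pi_*$ is exact on quasi-coherent sheaves and $\cO_T\to\pi_*\cO_\cT$ is an isomorphism.

\begin{definition}[{\cite[\S1.2]{SU23}}]\label{def:warped}
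A good moduli space $\pi\colon\cT\to T$ is a \emph{warp} of $T$ if it is flat and finitely presented and its diagonal is affine. A \emph{warped map} from $T$ to $\cX$ consists of a warp $\cT\to T$ and a representable morphism $f\colon\cT\to\cX$. An isomorphism between warped maps from $T$ is an isomorphism of stacks over $\cX\times T$, taken up to (necessarily unique) $2$-isomorphism. With the evident pullbacks, these groupoids form a fibered category $\cW(\cX)$ over $k$-schemes.
\end{definition}

Using the identity of $T$ as the warp gives a morphism $\tau\colon\cX\to\cW(\cX)$. Composing with a representable morphism $g\colon\cY\to\cX$ gives $\cW(g)\colon\cW(\cY)\to\cW(\cX)$.

\subsection{Statement of results}

We prove the following form of \cite[Theorem 1.9]{SU23}.

\begin{theorem}\label{thm:main}
For $\cX$ as in Notation \ref{not:main}, the following hold.
\begin{enumerate}
\item\label{main:algebraic} The fibered category $\cW(\cX)$ is an Artin stack, locally of finite type over $k$.
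\item\label{main:open} The morphism $\tau\colon\cX\to\cW(\cX)$ is an open immersion.
\item\label{main:diagonal} The diagonal of $\cW(\cX)$ is affine and finitely presented. In particular, it is separated, and all stabilizers of $\cW(\cX)$ are affine.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (\ref{main:algebraic}) and (\ref{main:open}) are as in \cite{SU23}. Part (\ref{main:diagonal}) is stronger than \cite[Theorems 1.9(3) and 6.1]{SU23}, which give separated diagonal and quasi-affine inertia under the additional assumption that $\cX$ has a good moduli space which is a scheme. We prove part (\ref{main:diagonal}) first, since it enters the construction of the atlas.
\end{remark}

\begin{remark}
We use characteristic $0$ to know that $\GL_n$ is linearly reductive and that homogeneous spaces are smooth. We make no claim in the positive characteristic setting of \cite{SU26}.
\end{remark}

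\section{Warps:~preliminaries}\label{sec:prelim}

This section shows that $\cW(\cX)$ satisfies descent and that warps are locally quotient stacks. We use the following standard facts throughout the paper.
\begin{itemize}
\item Good moduli spaces are surjective and universally closed. Being a good moduli space is stable under base change and is fppf local on the base \cite[Theorem 4.16 and Proposition 4.7]{Alper}.
\item (Serre's criterion.) A cohomologically affine algebraic space is an affine scheme \cite[Proposition 3.3]{Alper}.
\item (Spreading out.) Over a filtered colimit of rings, finitely presented stacks and morphisms between them descend to a finite stage. A morphism that is affine or smooth in the limit is so at a finite stage \cite[Appendix B]{Rydh15}.
\end{itemize}
Here is the slice theorem, in the case of affine diagonal.

\begin{theorem}[{\cite[Theorem 1.1]{AHR20}}]\label{thm:slice}
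Let $\cZ$ be an Artin stack with affine diagonal, locally of finite type over an algebraically closed field $K$. Let $z\in\cZ(K)$ have stabilizer $G_z$, and let $H\subset G_z$ be a linearly reductive subgroup with $G_z/H$ smooth (resp.~\'etale). Then there are an affine $K$-scheme $\Spec B$ with an $H$-action, a fixed $K$-point $w$, and an affine smooth (resp.~\'etale) morphism
\[
g\colon([\Spec B/H],w)\to(\cZ,z)
\]
which induces the inclusion $H\subset G_z$ on stabilizers and has $g^{-1}(BG_z)\simeq BH$.
\end{theorem}

\begin{lemma}\label{l:affine}
If $\cV$ is cohomologically affine, then every representable morphism $\cV\to\cX$ is affine.
\end{lemma}
\begin{proof}
A morphism $U\to\cX$ from an affine scheme is affine, because $\cX$ has affine diagonal. So the algebraic space $\cV\times_\cX U$ is affine over $\cV$, hence cohomologically affine. Now apply Serre's criterion.
\end{proof}

\begin{corollary}\label{cor:stack}
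For every warped map from $T$ to $\cX$, the morphism $\cT\to\cX\times T$ is affine and finitely presented. Moreover, $\cW(\cX)$ is a stack for the fppf topology.
\end{corollary}
\begin{proof}
For the first claim we may take $T$ affine. Then $\cT$ is affine over $\cX$ by Lemma \ref{l:affine}, hence affine over $\cX\times T$. The morphism is finitely presented because both stacks are locally finitely presented over $T$.

Conversely, a stack that is affine over $\cX\times T$ is representable over $\cX$ and has affine diagonal over $T$. Thus $\cW(\cX)(T)$ is equivalent to the groupoid of quasi-coherent $\cO_{\cX\times T}$-algebras whose spectrum $\cT$ makes $\cT\to T$ a flat, finitely presented good moduli space. Quasi-coherent algebras satisfy fppf descent, and these conditions are fppf local on $T$.
\end{proof}

\begin{remark}\label{rmk:slice}
Let $K/k$ be algebraically closed. A warp of $\Spec K$ is non-empty and of finite type over $K$, so it has a closed $K$-point. If $H$ is the stabilizer of this point, then $BH$ is a closed substack. It is therefore cohomologically affine, which means that $H$ is linearly reductive. These are the groups to which we apply Theorem \ref{thm:slice}. Note also that an embedding $H\subset\GL_{n,K}$ gives a representable morphism $[\Spec B/H]\to B\GL_n$, which is affine by Lemma \ref{l:affine}.
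\end{remark}

The next result is a special case of \cite[Theorem 6.1]{AHR19}. So that Theorem \ref{thm:slice} remains our only substantial input, we include the deduction, which is a version of Luna's fundamental lemma.

\begin{proposition}\label{prop:quotient}
Let $\cT\to T$ be a warp. Then, fppf locally on $T$, there is an affine morphism $\cT\to B\GL_n$ for some $n$.
\end{proposition}
\begin{proof}
Assume $T=\Spec R$, and fix a map $R\to K$ to an algebraically closed field. Let $R'$ be the henselization of $R\otimes K$ at the resulting $K$-point, and let $\cT'=\cT\otimes_RR'$. The ring $R'$ is a filtered colimit of flat finitely presented $R$-algebras. By spreading out, it suffices to find an affine morphism $\cT'\to B\GL_n$.

Descend $\cT$ to a finite type stack $\cT_0$ with affine diagonal over a finitely generated subalgebra of $R$. The affine morphism $\cT'\to\cT_0\otimes K$ embeds the closed fiber of $\cT'$ as a closed substack. Choose $BH$ in this fiber as in Remark \ref{rmk:slice}, apply the \'etale case of Theorem \ref{thm:slice} to $\cT_0\otimes K$, and pull back. We obtain an affine \'etale morphism $\cV\to\cT'$ which is an isomorphism over $BH$, with $\cV$ affine over some $B\GL_n$. It suffices to find a closed substack of $\cV$ that maps isomorphically to $\cT'$.

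Let $\overline\cV$ be the normalization of $\cT'$ in $\cV$. It is integral over $\cT'$, and it contains $\cV$ as an open substack by Zariski's Main Theorem \cite[Tags 03GV and 02LR]{stacks}. The closed substacks $BH$ and $\overline\cV\setminus\cV$ of the cohomologically affine stack $\overline\cV$ are disjoint. So there is a function $a\in\overline R:=\Gamma(\overline\cV,\cO)$ equal to $1$ on the first and $0$ on the second. Since $\overline\cV\to\Spec\overline R$ is surjective and $\overline\cV\to\Spec R'$ is universally closed, $\overline R$ is integral over $R'$ \cite[Tag 01WM]{stacks}. As $R'$ is henselian, $R'[a]$ is then a finite product of local rings.

The surjection $R'[a]\to\Gamma(BH,\cO)=K$ singles out one local factor, and $a$ is a unit in that factor. The corresponding open and closed substack $\cV'\subset\overline\cV$ therefore satisfies $BH\subset\cV'\subset\cV$. The map $\cV'\to\cT'$ is integral and \'etale, hence finite \'etale, and it has degree $1$ over $BH$. Finally, $\cT'$ is connected because $\Gamma(\cT',\cO)=R'$ is local. So $\cV'\to\cT'$ is an isomorphism.
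\end{proof}

\section{Sections over a warp}\label{sec:sections}

Given a warp $\cT\to T$ and an affine morphism $\cZ\to\cT$, let $\Sec(\cZ/\cT)$ be the fppf sheaf sending a $T$-scheme $T'$ to the set of sections of $\cZ\times_TT'\to\cT\times_TT'$. The purpose of this section is to prove two statements about it.

\begin{proposition}\label{prop:sections}
If $\cZ\to\cT$ is affine and finitely presented, then $\Sec(\cZ/\cT)$ is a scheme, affine and finitely presented over $T$. If $\cZ\to\cT$ is also smooth, then $\Sec(\cZ/\cT)$ is smooth over $T$.
\end{proposition}

\begin{proposition}\label{prop:hensel}
Suppose $T=\Spec K$ with $K$ an algebraically closed field. If $\cZ\to\cT$ is smooth and affine and has a section over a non-empty closed substack of $\cT$, then it has a section over $\cT$.
\end{proposition}

More general results on extending sections are proved in \cite[\S7]{AHR19}. Our use of Krull's theorem below follows the proof of \cite[Theorem 1.3]{AHR20}.

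\subsection{Equivariant algebras}

From now on $G=\GL_n$, and $\Irr(G)$ is the set of isomorphism classes of its irreducible representations. Every rational representation $M$ is the direct sum of its isotypic components $M_\lambda$, for $\lambda\in\Irr(G)$. In particular, equivariant linear maps lift along equivariant surjections. If $M$ is a module over a ring $R$ and $G$ acts $R$-linearly, then $M_\lambda$ and $\Hom^G(V,M)$ commute with arbitrary base change in $R$, for every finite-dimensional representation $V$.

A \emph{$G$-algebra over $R$} is an $R$-algebra with a rational action of $G$ by $R$-algebra automorphisms. Any finite subset lies in a finite-dimensional subrepresentation. Hence a finitely presented map of $G$-algebras $A\to B$ has a presentation
\begin{equation}\label{eqn:presentation}
B=(A\otimes\Sym V)/(F)
\end{equation}
with $V\subset B$ and $F\subset A\otimes\Sym V$ subrepresentations of finite dimension over $k$.

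Call a $G$-algebra $A$ over $R$ \emph{admissible} if it is flat and finitely presented over $R$ and $R\to A^G$ is an isomorphism. This says exactly that $[\Spec A/G]\to\Spec R$ is a warp.

\begin{lemma}\label{l:finite}
Let $A$ be a finitely presented $G$-algebra over $R$. If $R\to A^G$ is surjective, then each $A_\lambda$ is a finite $R$-module. If $A$ is admissible, then each $A_\lambda$ is finite projective, and so is $\Hom^G(V,A)$ for every finite-dimensional $V$.
\end{lemma}
\begin{proof}
Write $A=(R\otimes S)/(F)$ as in \eqref{eqn:presentation}, with $S$ a symmetric algebra over $k$. There is an exact sequence of $(R\otimes S^G)$-modules
\[
R\otimes(F\otimes S)_\lambda\to R\otimes S_\lambda\to A_\lambda\to0.
\]
Hilbert's finiteness theorem says that $S^G$ is a finitely generated $k$-algebra, and that the isotypic components of a finitely generated equivariant $S$-module are finite over $S^G$; see \cite[\S3]{PV}. So $A_\lambda$ is finitely presented over $R\otimes S^G$, and hence over its quotient $A^G$. This gives the first claim. If $A$ is admissible, then $A_\lambda$ is finitely presented over $R$ and is a summand of the flat module $A$, so it is projective. Lastly, $\Hom^G(V,A)$ is a summand of a finite direct sum of modules $A_\lambda$.
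\end{proof}

\begin{lemma}\label{l:lift}
Let $A\to B$ and $A\to C$ be maps of $G$-algebras, the first one smooth, and let $I\subset C$ be a nilpotent $G$-stable ideal. Then every equivariant $A$-algebra map $B\to C/I$ lifts to an equivariant $A$-algebra map $B\to C$.
\end{lemma}
\begin{proof}
We may assume $I^2=0$. Let $B'=B\times_{C/I}C$, a square-zero extension of $B$ by $I$. By smoothness, the sequence
\[
0\to I\to\Omega_{B'/A}\otimes_{B'}B\to\Omega_{B/A}\to0
\]
is exact and $\Omega_{B/A}$ is finite projective. The functor $\Hom_B(\Omega_{B/A},-)^G$ is therefore exact on equivariant $B$-modules, so the sequence splits equivariantly. This gives an equivariant $A$-derivation $D\colon B'\to I$ which is the identity on $I$. The algebra map $\id-D$ induces a section $B\to B'$, which we compose with $B'\to C$.
\end{proof}

\subsection{Proof of Propositions \ref{prop:sections} and \ref{prop:hensel}}

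Proposition \ref{prop:sections} is fppf local on $T$, by descent for affine morphisms. In Proposition \ref{prop:hensel}, every fppf cover of $T$ has a section. In both cases, then, Proposition \ref{prop:quotient} lets us assume that
\[
T=\Spec R,\qquad\cT=[\Spec A/G],\qquad\cZ=[\Spec B/G],
\]
with $A$ admissible and $B$ presented as in \eqref{eqn:presentation}. For an $R$-algebra $R'$, the $R'$-points of $\Sec(\cZ/\cT)$ are the equivariant $A$-algebra maps $B\to A\otimes_RR'$.

\begin{proof}[Proof of Proposition \ref{prop:sections}]
An equivariant $A$-algebra map $A\otimes\Sym V\to A\otimes_RR'$ is the same as an element of $\Hom^G(V,A)\otimes_RR'$. Restricting such algebra maps to $F$ gives a map of sets
\[
\Hom^G(V,A)\otimes_RR'\to\Hom^G(F,A)\otimes_RR',
\]
natural in $R'$. By Lemma \ref{l:finite} and Yoneda's lemma, this is a morphism of schemes between the total spaces of two vector bundles on $T$. The sheaf $\Sec(\cZ/\cT)$ is the preimage of the zero section, so it is affine and finitely presented. If $B$ is smooth over $A$, then Lemma \ref{l:lift} with $C=A\otimes_RR'$ shows that $\Sec(\cZ/\cT)$ is formally smooth over $T$, hence smooth.
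\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hensel}]
Here $A$ is Noetherian and $A^G=K$. We are given a $G$-stable ideal $I\neq A$ and an equivariant $A$-algebra map $B\to A/I$. Let $N=\bigcap_mI^m$. Krull's intersection theorem gives $I+\Ann(N)=A$, and taking invariants gives $I^G+\Ann(N)^G=K$. Since $I^G=0$, we conclude that $N=0$. The space $\Hom^G(F,A)$ has finite dimension over $K$ by Lemma \ref{l:finite}, so $\Hom^G(F,I^m)=0$ for some $m\geq1$.

By Lemma \ref{l:lift}, the given map lifts to $B\to A/I^m$. Lift its restriction $V\to A/I^m$ to an equivariant map $V\to A$. The induced $A$-algebra map $A\otimes\Sym V\to A$ sends $F$ equivariantly into $I^m$, hence to $0$. So it factors through $B$.
\end{proof}

\section{Functoriality and the diagonal:~proof of Theorem \ref{thm:main}(\ref{main:diagonal})}

We now apply Proposition \ref{prop:sections} twice, first to isomorphisms of warped maps and then to their lifts.

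\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{main:diagonal})]
Let $\cT$ and $\cT'$ be the sources of two warped maps from $T$. Let $\Mor(\cT,\cT')$ be the functor sending a $T$-scheme $T'$ to the set of morphisms $\cT_{T'}\to\cT'_{T'}$ over $\cX\times T'$. Then
\[
\Mor(\cT,\cT')=\Sec\bigl((\cT\times_{\cX\times T}\cT')/\cT\bigr),
\]
which is affine and finitely presented over $T$ by Corollary \ref{cor:stack} and Proposition \ref{prop:sections}. The sheaf of isomorphisms between the two warped maps is the fiber over $(\id,\id)$ of
\[
\Mor(\cT,\cT')\times_T\Mor(\cT',\cT)\to\Mor(\cT,\cT)\times_T\Mor(\cT',\cT'),
\]
where $(u,v)\mapsto(vu,uv)$. So it too is affine and finitely presented over $T$.
\end{proof}

\begin{proposition}\label{prop:functorial}
Let $g\colon\cY\to\cX$ be an affine morphism of finite type. Then $\cW(g)$ is affine and finitely presented. If $g$ is smooth, then so is $\cW(g)$.
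\end{proposition}
\begin{proof}
Let $T\to\cW(\cX)$ be given by $f\colon\cT\to\cX$. A $T'$-point of $T\times_{\cW(\cX)}\cW(\cY)$ over $T$ amounts to a representable lift of $\cT_{T'}\to\cX$ to $\cY$. Every lift is representable, because $f$ is. Hence
\[
T\times_{\cW(\cX)}\cW(\cY)=\Sec\bigl((\cT\times_\cX\cY)/\cT\bigr),
\]
and Proposition \ref{prop:sections} applies.
\end{proof}

\section{Warped maps to \texorpdfstring{$B\GL_n$}{BGLn}}

By Corollary \ref{cor:stack}, $\cW(BG)(R)$ is equivalent to the groupoid of admissible $G$-algebras over $R$. This section treats that case of Theorem \ref{thm:main}(\ref{main:algebraic}).

\begin{proposition}\label{prop:BG}
For $G=\GL_n$, the stack $\cW(BG)$ is an Artin stack, locally of finite type over $k$.
\end{proposition}

Flatness of a $G$-algebra is a condition on infinitely many isotypic components. The following lemma shows that it nevertheless defines a subscheme.

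\begin{lemma}\label{l:flatten}
Let $P$ be a Noetherian affine scheme, and let $A$ be a finitely generated $G$-algebra over $\cO(P)$ with every $A_\lambda$ a finite $\cO(P)$-module. For each $h\colon\Irr(G)\to\Z_{\geq0}$, there is a locally closed subscheme $P_h\subset P$ with the following property:~a map $\Spec R\to P$ factors through $P_h$ if and only if $A_\lambda\otimes_{\cO(P)}R$ is locally free of rank $h(\lambda)$ for all $\lambda$.
\end{lemma}
\begin{proof}
By generic flatness and Noetherian induction, $P$ is partitioned into finitely many integral locally closed subschemes over which $A$ becomes flat. On each of these strata, every $A_\lambda$ is locally free of constant rank. So each of the open sets
\[
U_\lambda=\{p\in P\mid\dim_{k(p)}(A_\lambda\otimes_{\cO(P)}k(p))\leq h(\lambda)\}
\]
is a union of strata. Only finitely many distinct sets $U_\lambda$ occur, and $U=\bigcap_\lambda U_\lambda$ is therefore open.

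Locally on $U$, the module $A_\lambda$ is the cokernel of a matrix $\cO^m\to\cO^{h(\lambda)}$. A pullback of $A_\lambda$ is locally free of rank $h(\lambda)$ exactly when this matrix pulls back to zero. Its entries generate the Fitting ideal $\Fitt_{h(\lambda)-1}(A_\lambda)$. Take $P_h\subset U$ to be the closed subscheme defined by the sum of these ideals over all $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BG}]
By Corollary \ref{cor:stack} and Theorem \ref{thm:main}(\ref{main:diagonal}), we only need a smooth atlas that is locally of finite type. For $\Lambda\subset\Irr(G)$ write $M_\Lambda=\bigoplus_{\lambda\in\Lambda}M_\lambda$, and for a ring $R$ write $M_R=M\otimes R$.

\emph{Construction.} Choose a finite-dimensional representation $V$, and let $S=\Sym V$. Choose a finite set $\Lambda\subset\Irr(G)$ containing the trivial representation, and finite-dimensional subrepresentations $C,E\subset S_\Lambda$ such that
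\begin{enumerate}[label=(\alph*)]
\item\label{cond:C} $C^G=k\cdot1$, and
\item\label{cond:E} $E$ generates $S_\Lambda$ as an $S^G$-module and contains $s_1C,\dots,s_rC$, where the $s_i$ generate the algebra $S^G$.
\end{enumerate}
Given $V$, $\Lambda$, and $C$, Hilbert's finiteness theorem shows that \ref{cond:E} holds for every sufficiently large $E$. Let $P$ be the affine space $\Hom^G(E,C)$. A point $\phi\in P(R)$ is an equivariant map $E\to C_R$, and it defines a $G$-algebra
\[
A(\phi)=S_R/(e-\phi(e)\mid e\in E).
\]
The image of $C_R$ in $A(\phi)$ contains the image of $E$. By \ref{cond:E}, it is therefore stable under the $s_i$, and so it is an $(S^G)_R$-submodule containing generators of $A(\phi)_\Lambda$. That is,
\begin{equation}\label{eqn:span}
C_R\to A(\phi)_\Lambda\quad\text{is surjective.}
\end{equation}
In particular $R\to A(\phi)^G$ is surjective, by \ref{cond:C}. By Lemma \ref{l:finite}, we may apply Lemma \ref{l:flatten} to the universal algebra over $P$. Choose any $h$ with value $1$ on the trivial representation. For $\phi\in P_h(R)$, the algebra $A(\phi)$ is flat, and $R\to A(\phi)^G$ is a surjection onto an invertible module, hence an isomorphism. So $\phi\mapsto A(\phi)$ defines a morphism
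\[
P_h\to\cW(BG).
\]
We show that these morphisms, for all choices of $(V,\Lambda,C,E,h)$, form an atlas.

\emph{Smoothness.} The scheme $P_h$ is of finite type over $k$. By Theorem \ref{thm:main}(\ref{main:diagonal}), the morphism $P_h\to\cW(BG)$ is representable and locally finitely presented, so it suffices to check formal smoothness. Let $A$ be admissible over $R$, let $J\subset R$ be an ideal with $J^2=0$, and suppose we are given $\overline\phi\in P_h(R/J)$ and an isomorphism $A(\overline\phi)\simeq A/JA$.

Lift $V\to A/JA$ equivariantly to $A$, to obtain an algebra map $q\colon S_R\to A$. By \eqref{eqn:span} for $\overline\phi$, we have $q(C_R)+JA_\Lambda=A_\Lambda$. Multiplying by $J$ gives $q(JC_R)=JA_\Lambda$. Now choose any $\phi\in P(R)$ lifting $\overline\phi$. The equivariant map $e\mapsto q(e-\phi(e))$ sends $E$ into $JA_\Lambda$, so it equals $q\delta$ for some equivariant $\delta\colon E\to JC_R$. After replacing $\phi$ with $\phi+\delta$, the map $q$ induces a map $A(\phi)\to A$ lifting the given isomorphism. It is an isomorphism because $A$ is flat and $J$ is nilpotent. Each $A_\lambda$ is finite projective by Lemma \ref{l:finite}, and its rank is $h(\lambda)$ since this holds modulo $J$. Thus $\phi\in P_h(R)$, as required.

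\emph{Surjectivity.} Let $A$ be admissible over a field $K$. Write $A=S_K/(F)$ with $S=\Sym V$ as in \eqref{eqn:presentation}, and let $q\colon S_K\to A$ be the quotient map. Let $\Lambda$ consist of the trivial representation and the constituents of $F$. Since $A^G=K$ and $\dim_KA_\Lambda<\infty$, there is a $C$ satisfying \ref{cond:C} with $q(C_K)=A_\Lambda$. Choose $E$ satisfying \ref{cond:E} with $F\subset E_K$.

Let $\sigma\colon A_\Lambda\to C_K$ be an equivariant $K$-linear section of $q$, and let $\phi=\sigma q|_E\in P(K)$. The ideal defining $A(\phi)$ is generated by $(\id-\sigma q)(E_K)$. This subspace lies in $\ker q$ and contains $F$, so $A(\phi)=A$. Finally, $\phi\in P_h(K)$ for $h(\lambda)=\dim_KA_\lambda$.
\end{proof}

\begin{example}
Let $\GL_1$ act on $S=k[x,y]$ with weights $1$ and $-1$. Let $\Lambda$ consist of the trivial representation, and take $C=\langle1\rangle$ and $E=\langle1,xy\rangle$. Writing $\phi(1)=a$ and $\phi(xy)=t$, we have $A(\phi)=R[x,y]/(1-a,xy-t)$. For the constant function $h=1$, the scheme $P_h$ is the line $a=1$. Its family $xy=t$ gives the warp of \cite[Example 2.6]{SU23}.
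\end{example}

\section{The atlas:~proof of Theorem \ref{thm:main}(\ref{main:algebraic})}

Call a smooth affine morphism $\cY\to\cX$ a \emph{chart} if $\cY$ is of finite type over $k$ and admits an affine morphism to some $B\GL_n$. It remains to show that there are enough charts.

\begin{proposition}\label{prop:charts}
Let $K/k$ be an algebraically closed field. Every warped map $f\colon\cT\to\cX$ from $\Spec K$ factors through a chart.
\end{proposition}
\begin{proof}
Choose a closed substack $BH\subset\cT$ as in Remark \ref{rmk:slice}, and let $x\in\cX_K(K)$ be the image of its point. Since $f$ is representable, $H$ is a subgroup of $G_x$, and $G_x/H$ is smooth because the characteristic is $0$. Theorem \ref{thm:slice} gives a smooth affine morphism $\cV=[\Spec B/H]\to\cX_K$ through which $BH\to BG_x\to\cX_K$ factors. In other words, the smooth affine morphism $\cT\times_{\cX_K}\cV\to\cT$ has a section over $BH$. By Proposition \ref{prop:hensel} it has a section over $\cT$, so $f$ factors through $\cV$. By Remark \ref{rmk:slice}, $\cV$ is affine over some $B\GL_n$.

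We now pass from $K$ to $k$. Let $\cX'\subset\cX$ be a quasi-compact open substack containing the image of $\cV$. By spreading out, $\cV\to\cX'_K$ is the base change of a smooth affine morphism $\cY\to\cX'\times\Spec R$, where $R\subset K$ is a finitely generated $k$-algebra and $\cY$ is affine over $B\GL_n$. After inverting a non-zero element of $R$, we may assume that $R$ is smooth over $k$. Then $\cY\to\cX$ is smooth and representable, and it is affine by Lemma \ref{l:affine}. So it is a chart, and $f$ factors as $\cT\to\cV\to\cY\to\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{main:algebraic})]
By Corollary \ref{cor:stack} and Theorem \ref{thm:main}(\ref{main:diagonal}), $\cW(\cX)$ is a stack with representable diagonal. Let $\cY\to\cX$ be a chart. By Proposition \ref{prop:functorial}, $\cW(\cY)$ is affine and finitely presented over some $\cW(B\GL_n)$. By Proposition \ref{prop:BG}, it therefore has a smooth cover by a scheme $U_\cY$ that is locally of finite type over $k$. As $\cY$ runs over the set of isomorphism classes of charts, we obtain a morphism
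\[
\coprod_\cY U_\cY\to\coprod_\cY\cW(\cY)\to\cW(\cX).
\]
It is smooth by Proposition \ref{prop:functorial} and surjective by Proposition \ref{prop:charts}.
\end{proof}

\section{Ordinary maps:~proof of Theorem \ref{thm:main}(\ref{main:open})}

As in \cite[\S5]{SU23}, we show that $\tau$ is a smooth monomorphism. Smoothness is now a special case of Proposition \ref{prop:functorial}.

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{main:open})]
The warp $\id\colon T\to T$ has no non-trivial automorphisms over $T$. So $\tau$ is fully faithful, that is, a monomorphism.

Let $u\colon U\to\cX$ be a smooth morphism from an affine scheme; note that $u$ is affine. For any warped map from $T$ to $U$, Corollary \ref{cor:stack} shows that $\pi\colon\cT\to T$ is affine. Since $\pi_*\cO_\cT=\cO_T$, the map $\pi$ is an isomorphism. Hence $\cW(U)=U$, and $\tau\circ u=\cW(u)$ is smooth by Proposition \ref{prop:functorial}. The morphisms $u$ cover $\cX$, so $\tau$ is smooth. A smooth monomorphism is an open immersion \cite[Tag 025G]{stacks}.
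\end{proof}

\end{document}
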